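\documentclass[leqno,12pt]{amsart}

\usepackage{amsmath, amssymb, a4wide, enumerate}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{\indent\sc Theorem}[section]
\newtheorem{lemma}[theorem]{\indent\sc Lemma}
\newtheorem{proposition}[theorem]{\indent\sc Proposition}

\theoremstyle{definition}
\newtheorem{remark}[theorem]{\indent\sc Remark}
\newtheorem{note}[theorem]{\indent\sc Note}

\newcommand{\lieA}{{\mathfrak a}}
\newcommand{\lieG}{{\mathfrak g}}
\newcommand{\lieK}{{\mathfrak k}}
\newcommand{\lieM}{{\mathfrak m}}
\newcommand{\lieN}{{\mathfrak n}}
\newcommand{\lieP}{{\mathfrak p}}
\newcommand{\Root}{{\mathcal R}}
\def\R{{\mathbb R}}
\def\Z{{\mathbb Z}}
\def\C{{\mathbb C}}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Exp}{Exp}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\grad}{grad}
\DeclareMathOperator{\Div}{div}

\title[Rectangular Unit Lattices and Extrinsic Symmetry]
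{Rectangular Unit Lattices and Extrinsic Symmetry: A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A theorem of \textsc{Eschenburg}, \textsc{Heintze} and \textsc{Quast}, which goes back to \textsc{Loos}, says that a Riemannian symmetric space with rectangular unit lattice has, up to congruence, exactly one full isometric embedding in a Euclidean space with extrinsically symmetric image. We give a short and self-contained proof. The embedding is built from a single explicit function, a sum of cosines on a maximal torus. We need neither Jordan triple systems nor the classification of spherical representations, and there are no splitting arguments or case distinctions.
\end{abstract}

\maketitle

\section{Introduction}

\textsc{Loos} \cite{LoosCubic} discovered that symmetric $R$-spaces can be recognized among the compact symmetric spaces by the shape of their maximal tori. Write such a torus as the quotient $T=\lieA/\Gamma$ of one of its tangent spaces. Then $\Gamma$ is called the \emph{unit lattice}, and it is \emph{rectangular} if it is generated by an orthogonal basis of $\lieA$, that is if $T$ is a Riemannian product of circles. \textsc{Ferus} \cite{Ferus} (see also \cite{EH}) had found another characterization. A submanifold of a Euclidean space $E$ is \emph{extrinsically symmetric} if the reflection in each of its affine normal spaces maps it to itself, and the compact connected submanifolds with this property are the standardly embedded symmetric $R$-spaces. Call an embedding in $E$ \emph{full} if the affine hull of its image is $E$. \textsc{Eschenburg}, \textsc{Heintze} and \textsc{Quast} connected the two characterizations directly:

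\begin{theorem}[{\cite[Thm.\ 1.1]{EHQrect}}]\label{THM: main}
Let $X$ be a connected Riemannian symmetric space with rectangular unit lattice. Then there is a full isometric embedding $\Phi:X\to E$ in a Euclidean space such that $\Phi(X)$ is extrinsically symmetric. If $\Psi:X\to E'$ is another embedding with these properties, then $\Psi=F\circ\Phi$ for an isometry $F$ of $E$ onto $E'$.
\end{theorem}

The purpose of this paper is to give a simpler proof. \textsc{Loos} worked with Jordan triple systems. The proof in \cite{EHQrect} first reduces to indecomposable spaces, using an intrinsic and an extrinsic splitting result, and divides these into two classes according to the action of the Weyl group on $\Gamma$. The ambient space is then supplied by the Cartan--Helgason--Takeuchi classification of spherical representations \cite{Takeuchi}. Extrinsic symmetry comes from the theorem of \cite{EHQcliff} that it is equivalent to the maximal tori being Clifford tori (see also \textsc{Eschenburg} \cite{Esch}). For uniqueness, these two theorems are combined to identify the ambient representation and its real structure.

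We use none of these results. Our starting point is that a subset of a Euclidean space is determined by its mutual distances. Two points $x,y\in X$ lie in a maximal torus, which is a product of circles of radii $\rho_1,\dots,\rho_r$. Let $\theta_1,\dots,\theta_r$ be the angles between the components of $x$ and $y$, and put
$$f_x(y)=\sum_{j=1}^r\rho_j^2\cos\theta_j .$$
On a Clifford torus centered at the origin this is the inner product of $x$ and $y$. We take it as a definition: our embedding is $x\mapsto f_x$, and the span $V$ of the functions $f_x$ carries the bilinear form $B(f_x,f_y)=f_x(y)$. A computation with the Laplacian shows that $V$ has finite dimension (Proposition \ref{PROP: finite}). As $B$ is non-degenerate, the embedding has no frequencies along a maximal torus other than $0$ and $\pm\theta_j$ (Proposition \ref{PROP: weights}). Hence the $(-1)$-eigenspace of each geodesic symmetry on $V$ is just the tangent space. This one fact yields both extrinsic symmetry and the positivity of $B$ on the affine hull of the image. For uniqueness we show that in any extrinsically symmetric embedding the squared distance between $x$ and $y$ is $2\sum_j\rho_j^2(1-\cos\theta_j)$.

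The prerequisites are the basic structure of symmetric spaces recalled in Section \ref{SEC: prelim}, the completeness of the eigenfunctions of the Laplacian of a compact manifold, and the spanning half of the Poincar\'e--Birkhoff--Witt theorem. Recovering a space from a kernel is a classical idea, see \textsc{Schoenberg} \cite{Schoenberg} and \textsc{Aronszajn} \cite{Aronszajn}, and for real Grassmannians the above distance is the chordal distance of \cite{CHS}. The origins of the other ingredients are given in Notes \ref{NOTE: existence} and \ref{NOTE: uniqueness}.

\section{Preliminaries}\label{SEC: prelim}

General references for this section are \cite{Helg78, Loos2}. Let $X$ be a compact connected Riemannian symmetric space of positive dimension. (In Theorem \ref{THM: main} compactness is automatic, as the maximal flats are compact.) We write $s_x$ for the geodesic symmetry at $x$, $G$ for the \emph{full} isometry group of $X$, and $K$ for the stabilizer of a base point $p$. Thus $s_p$ is a central element of $K$. Let $G^0$ and $K^0$ be the identity components. The group $G^0$ acts transitively and is generated by the products $s_xs_y$.

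The involution $\sigma=\Ad(s_p)$ splits the Lie algebra of $G$ as $\lieG=\lieK\oplus\lieP$, where $\lieP\cong T_pX$, and the Riemannian exponential map at $p$ is $\Exp Y=\exp(Y)p$. We fix a maximal abelian subspace $\lieA\subset\lieP$, of dimension $r$. Then $\lieP=\Ad(K^0)\lieA$, and so every pair of points of $X$ has the form
\begin{equation}\label{EQ: pairs}
(gp,\; g\Exp H)\qquad\text{with } g\in G^0,\ H\in\lieA .
\end{equation}
The maximal torus $T=\Exp\lieA$ is identified with $\lieA/\Gamma$, where $\Gamma=\{H\in\lieA:\Exp H=p\}$ is the unit lattice. Its characters are the functions $e^{i\mu}$ with $\mu$ in the dual lattice
$$\Lambda=\{\mu\in\lieA^*:\ \mu(\Gamma)\subset2\pi\Z\}.$$
Let $N$ and $M$ consist of the elements of $K$ that preserve $T$ and that fix $T$ pointwise, respectively. The group $W=N/M$ acts faithfully and orthogonally on $\lieA$ and preserves $\Gamma$, so it is finite.

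For $\alpha\in\lieA^*$ put $\lieG_\alpha=\{Z\in\lieG^\C:[H,Z]=i\alpha(H)Z\text{ for all }H\in\lieA\}$ and $m_\alpha=\dim_\C\lieG_\alpha$. Let $\Root=\{\alpha\neq0:m_\alpha>0\}$ be the set of roots and $\Root^+$ a set of positive roots. With $\lieM$ the Lie algebra of $M$ we have
\begin{equation}\label{EQ: roots}
\lieG^\C=\lieM^\C\oplus\lieA^\C\oplus\bigoplus_{\alpha\in\Root}\lieG_\alpha,
\qquad \sigma(\lieG_\alpha)=\lieG_{-\alpha}.
\end{equation}
Finally, we set
$$\delta=\prod_{\alpha\in\Root^+}|\sin\alpha|^{m_\alpha},\qquad
Lu=\frac1\delta\Div(\delta\grad u)=\Delta_Tu+\sum_{\alpha\in\Root^+}m_\alpha\cot\alpha\cdot\partial_\alpha u .$$
Here $u$ is a function on $T$, $\partial_\alpha$ is the derivative along the vector dual to $\alpha$, and Laplacians are $\Div\circ\grad$. By (i) below, $\delta$ is a function on $T$, and $L$ is defined on the open dense set $T'\subset T$ where $\delta\neq0$. Both are $W$-invariant, since $W$ permutes the roots and preserves their multiplicities.

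The following facts are standard (cf.\ \cite[Ch.\ I, \S5 and Ch.\ II, \S3]{Helg84}). Since they are usually stated for semisimple groups, we include a proof in Appendix \ref{APP}.

\begin{lemma}\label{LEM: standard}\leavevmode
\begin{enumerate}[(i)]
\item For $\alpha\in\Root$ the reflection $s_\alpha$ in $\ker\alpha$ belongs to $W$. Moreover, $2\alpha\in\Lambda$, and $\mu-s_\alpha\mu\in2\Z\alpha$ for all $\mu\in\Lambda$.
\item Along $T$, the gradient of a smooth $K^0$-invariant function on $X$ is tangent to $T$.
\item The set $X'=KT'$ is open and of full measure in $X$. A continuous $W$-invariant function $u$ on $T$ defines a continuous function on $X'$ by $u(kx)=u(x)$ for $k\in K$, $x\in T'$, and $\int_{X'}u=c\int_Tu\,\delta$ with a constant $c>0$ independent of $u$.
\item If $\phi$ is a smooth $K$-invariant function on $X$, then $\Delta_X\phi=L(\phi|_T)$ on $T'$.
\end{enumerate}
\end{lemma}

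\section{The Cosine Function of a Symmetric Space with Rectangular Unit Lattice}\label{SEC: cosine}

In this section and the next, $\Gamma$ is rectangular. Equivalently, $\Lambda$ has an orthogonal basis $\theta_1,\dots,\theta_r$. We put
$$\rho_j=1/\|\theta_j\|\qquad\text{and}\qquad S=\{0,\pm\theta_1,\dots,\pm\theta_r\}.$$

\begin{lemma}\label{LEM: S}
The set $S$ does not depend on the choice of the orthogonal basis. In particular it is $W$-invariant. Its convex hull satisfies $\Lambda\cap\conv(S)=S$.
\end{lemma}

\begin{proof}
The shortest non-zero vectors of $\Lambda$ are the $\pm\theta_j$ of least length. Passing to the sublattice orthogonal to them and repeating, we recover all of $S$ (cf.\ \cite[Lemma 1.1]{EHQcliff}). The last claim holds because $\conv(S)=\{\sum t_j\theta_j:\sum|t_j|\leq1\}$.
\end{proof}

\begin{proposition}\label{PROP: finite}
There is a $K$-invariant function $f:X\to\R$ which is a finite sum of eigenfunctions of $\Delta_X$ and satisfies
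\begin{equation}\label{EQ: f}
f(\Exp H)=\sum_{j=1}^r\rho_j^2\cos\theta_j(H)\qquad\text{for all } H\in\lieA .
\end{equation}
\end{proposition}

\begin{proof}
Let $P$ be the finite dimensional space of $W$-invariant linear combinations of the characters $e^{i\mu}$, $\mu\in S$. We first show that $L(P)\subset P$. Fix $\alpha\in\Root^+$. Each element of $P$ is a linear combination of functions $e^{i\mu}+e^{is_\alpha\mu}$ with $\mu\in S$ and $\langle\alpha,\mu\rangle\geq0$. By Lemma \ref{LEM: standard}(i), $s_\alpha\mu=\mu-2n\alpha$ for an integer $n\geq0$. With $z=e^{-2i\alpha}$ we have $\cot\alpha=i(1+z)/(1-z)$, and hence
$$\cot\alpha\cdot\partial_\alpha\big(e^{i\mu}+e^{is_\alpha\mu}\big)
=-\langle\alpha,\mu\rangle\,e^{i\mu}\,(1+z)\,\frac{1-z^n}{1-z}.$$
This is a linear combination of the $e^{i(\mu-2l\alpha)}$ with $l=0,\dots,n$. The forms $\mu-2l\alpha$ lie in $\Lambda$ and on the segment from $\mu$ to $s_\alpha\mu$, so they lie in $S$ by Lemma \ref{LEM: S}. Since $\Delta_Te^{i\mu}=-\|\mu\|^2e^{i\mu}$ and $L$ commutes with $W$, we get $L(P)\subset P$.

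The right hand side of \eqref{EQ: f} is an element $f_T$ of $P$. By Lemma \ref{LEM: standard}(iii) it defines a bounded continuous $K$-invariant function $f$ on $X'$, and thus an element of $L^2(X)$. Let $\phi$ be the orthogonal projection of $f$ to the eigenspace of $\Delta_X$ for an eigenvalue $\lambda$. It is real, smooth and $K$-invariant. Consider the linear form $\ell(u)=\int_Tu\,\phi\,\delta$ on $P$. As $\delta$ is Lipschitz we may integrate by parts on $T$, and Lemma \ref{LEM: standard}(iv) gives
$$\ell(Lu)=\int_T\Div(\delta\grad u)\,\phi=\int_Tu\,\Div(\delta\grad\phi)=\lambda\,\ell(u).$$
If $\phi\neq0$, then $\ell\neq0$, because $c\,\ell(f_T)=\int_Xf\phi=\int_X\phi^2$. In that case $\lambda$ is one of the finitely many eigenvalues of $L|_P$. Therefore $f$ agrees almost everywhere with a finite sum of eigenfunctions. By continuity this sum equals $f$ on $X'$, is $K$-invariant, and equals $f_T$ on all of $T$.
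\end{proof}

Let $G$ act on functions by $gu=u\circ g^{-1}$. For $x=gp$ we put $f_x=gf$. This is well defined, and $gf_x=f_{gx}$ for all $g\in G$. Moreover $f_x(y)=f_y(x)$, since the symmetry at a midpoint of $x$ and $y$ interchanges these points. The eigenspaces of $\Delta_X$ are $G$-invariant and finite dimensional, so by Proposition \ref{PROP: finite}
$$V=\mathrm{span}_\R\{f_x:\ x\in X\}$$
is a finite dimensional $G$-module. For finite sums $u=\sum a_xf_x$ and $u'=\sum b_yf_y$ let
$$B(u,u')=\sum_{x,y}a_xb_yf_x(y)=\sum_yb_y\,u(y)=\sum_xa_x\,u'(x).$$
The last two expressions show that this only depends on $u$ and $u'$. Thus $B$ is a $G$-invariant symmetric bilinear form on $V$. It is non-degenerate, since $B(u,f_y)=u(y)$.

The complexification $V^\C$ is the direct sum of the weight spaces $V_\mu$, $\mu\in\lieA^*$, on which $\exp H$ acts as $e^{i\mu(H)}$ for $H\in\lieA$. We write $f=\sum_\mu v_\mu$ with $v_\mu\in V_\mu$.

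\begin{proposition}\label{PROP: weights}
If $v_\mu\neq0$, then $\mu\in S$.
\end{proposition}

\begin{proof}
The finite set $\Omega=\{\mu:v_\mu\neq0\}$ lies in $\Lambda$, because $\exp(\Gamma)\subset K$ fixes $f$. By Lemma \ref{LEM: S} it is enough to show that each vertex $\omega$ of $\conv(\Omega)$ lies in $S$. Choose $H_0\in\lieA$ such that no root vanishes at $H_0$ and $\omega(H_0)>\mu(H_0)$ for all other $\mu\in\Omega$. Let $\lieN$ be the sum of the $\lieG_\alpha$ with $\alpha(H_0)<0$. Writing $Z=(Z+\sigma Z)-\sigma Z$ for $Z$ in the remaining root spaces, we see from \eqref{EQ: roots} that $\lieG^\C=\lieN+\lieA^\C+\lieK^\C$.

Now $f$ generates the $\lieG^\C$-module $V^\C$, as $G^0$ is transitive on $X$, and $\lieK f=0$. Ordering products of elements of $\lieG^\C$ as in the Poincar\'e--Birkhoff--Witt theorem, we find that $V^\C$ is spanned by the vectors
$$Z_1\cdots Z_l\,v_\mu\qquad\text{with } l\geq0,\quad \mu\in\Omega,\quad Z_j\in\lieG_{\alpha_j},\quad \alpha_j(H_0)<0 .$$
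Such a vector has weight $\mu+\alpha_1+\dots+\alpha_l$. Evaluation at $H_0$ shows that this equals $\omega$ only if $l=0$ and $\mu=\omega$. Hence $V_\omega=\C v_\omega$.

Extend $B$ to a hermitian form on $V^\C$. By invariance, different weight spaces are $B$-orthogonal, so non-degeneracy forces $B(v_\omega,v_\omega)\neq0$. On the other hand,
$$\sum_{\mu\in\Omega}B(v_\mu,v_\mu)\,e^{i\mu(H)}=B(\exp(H)f,f)=f(\Exp H)=\sum_{j=1}^r\rho_j^2\cos\theta_j(H)$$
for all $H\in\lieA$. Comparing Fourier coefficients gives $\omega\in S$.
\end{proof}

\begin{note}\label{NOTE: existence}
The two propositions take over the role that the Cartan--Helgason--Takeuchi theorem plays in \cite{EHQrect}, where the cosine sum appears after the construction, as a spherical function up to constants. Both proofs adapt classical techniques. The inclusion $L(P)\subset P$ is the lowest case of the triangularity of the radial Laplacian, known from the description of spherical functions as orthogonal polynomials (see \textsc{Vretare} \cite{Vretare} and \textsc{Heckman}--\textsc{Opdam} \cite{HO}). Applying the Iwasawa decomposition to a $K$-fixed vector is a familiar step in the theory of spherical representations (cf.\ \cite[Ch.\ V, \S4]{Helg84}). That a rectangular lattice leaves no room for lower non-zero weights is also the key point in \cite{EHQrect}.
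\end{note}

\section{Existence and Uniqueness of the Embedding}\label{SEC: embedding}

\begin{proof}[\indent\textsc{Proof of Theorem \ref{THM: main}, existence}]
The map
$$\Phi:X\to V,\qquad x\mapsto f_x,$$
is $G$-equivariant and hence smooth. For $H\in\lieA$ and $s,t\in\R$ we have
$$B\big(\Phi(\Exp sH),\Phi(\Exp tH)\big)=\sum_j\rho_j^2\cos\big((s-t)\theta_j(H)\big).$$
The mixed derivative at $s=t=0$ gives $B(d\Phi_pH,d\Phi_pH)=\sum_j\rho_j^2\theta_j(H)^2=\|H\|^2$. By equivariance, $\Phi$ pulls $B$ back to the metric of $X$. If $\Phi(\Exp H)=\Phi(p)$, then evaluation at $p$ gives $f(\Exp H)=f(p)$, so all $\theta_j(H)$ lie in $2\pi\Z$ and $\Exp H=p$. In view of \eqref{EQ: pairs}, $\Phi$ is injective. As $X$ is compact, $\Phi$ is an embedding.

We claim that for every $x\in X$
\begin{equation}\label{EQ: odd}
U_x:=\{u\in V:\ s_xu=-u\}=d\Phi_x(T_xX).
\end{equation}
We may take $x=p$. The inclusion $\supset$ follows by differentiating $s_p\circ\Phi=\Phi\circ s_p$. For the other one put $u_j=i(v_{\theta_j}-v_{-\theta_j})$. Proposition \ref{PROP: weights} says that $\Phi(\Exp H)=\sum_{\mu\in S}e^{i\mu(H)}v_\mu$, and therefore
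$$d\Phi_pH=\sum_j\theta_j(H)\,u_j,\qquad
\Phi(\Exp H)-\Phi(\Exp(-H))=2\sum_j\sin\theta_j(H)\,u_j .$$
The $\theta_j$ are linearly independent, so the first equation shows that each $u_j$ lies in $d\Phi_p(\lieA)$. By the second, $(1-s_p)\Phi(y)\in d\Phi_p(T_pX)$ for all $y\in T$, and then for all $y\in KT=X$. These vectors span $(1-s_p)V=U_p$, which proves \eqref{EQ: odd}.

Diagonalizing $B$ with respect to the $L^2$-inner product, we get a $G$-invariant splitting $V=V^+\oplus V^-$ such that $B$ is positive definite on $V^+$ and negative definite on $V^-$. The eigenspace $U_x$ of $s_x\in G$ is the sum of its intersections with $V^+$ and $V^-$. But $B$ is positive definite on $U_x$ by \eqref{EQ: odd}, so $U_x\subset V^+$. Every difference $\Phi(y)-\Phi(y')$ lies in some $U_x$: take for $x$ a midpoint of $y$ and $y'$. Hence the affine hull $E$ of $\Phi(X)$ is parallel to a subspace of $V^+$. Thus $B$ turns $E$ into a Euclidean space, and $\Phi:X\to E$ is a full isometric embedding.

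Finally, $s_x$ acts on $E$ as an involutive isometry which fixes $\Phi(x)$ and preserves $\Phi(X)$. By \eqref{EQ: odd}, the $(-1)$-eigenspace of its linear part is the tangent space of $\Phi(X)$ at $\Phi(x)$. So it is the reflection in the affine normal space, and $\Phi(X)$ is extrinsically symmetric.
\end{proof}

\begin{remark}
The form $B$ need not be positive on all of $V$. For $X=\R P^n$ with curvature $1$ we have $f_x(y)=\frac14(2\langle x,y\rangle^2-1)$ in terms of unit vectors. If $x_0,\dots,x_n$ are orthonormal and $u=\sum f_{x_j}$, then $B(u,u)=(1-n^2)/4$.
\end{remark}

Uniqueness will follow from a formula for the chords.

\begin{proposition}\label{PROP: chords}
Let $\Psi:X\to E'$ be a full isometric embedding with extrinsically symmetric image. Then for all $g\in G^0$ and $H\in\lieA$
$$\|\Psi(g\Exp H)-\Psi(gp)\|^2=2\sum_{j=1}^r\rho_j^2\big(1-\cos\theta_j(H)\big).$$
\end{proposition}

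\begin{proof}
Take the barycenter of $\Psi(X)$ as the origin of $E'$. The reflection $\hat s_x$ in the affine normal space at $\Psi(x)$ is then linear. It induces an isometry of $X$ which fixes $x$ with differential $-\mathrm{id}$, so $\hat s_x\circ\Psi=\Psi\circ s_x$. Hence every element of $G^0$ extends to an orthogonal map of $E'$, which is unique by fullness. In this way $E'$ becomes an orthogonal $G^0$-module and $\Psi$ is equivariant. In particular we may assume that $g$ is the identity.

Decompose $\Psi(p)=\sum_\mu w_\mu$ into weight vectors for $\lieA$ in $E'\otimes\C$. They are hermitian orthogonal, and $w_{-\mu}=\overline{w_\mu}$. Let $\pm\mu_1,\dots,\pm\mu_q$ be the distinct non-zero weights with $w_\mu\neq0$, and write $2w_{\mu_j}=a_j-ib_j$ with $a_j,b_j\in E'$. Then $a_1,b_1,\dots,a_q,b_q$ are pairwise orthogonal, $\|a_j\|=\|b_j\|>0$, and
\begin{equation}\label{EQ: torus}
\Psi(\Exp H)=w_0+\sum_{j=1}^q\big(\cos\mu_j(H)\,a_j+\sin\mu_j(H)\,b_j\big).
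\end{equation}

For $x=\Exp H$ consider the height function $h_x=\langle\Psi(\cdot),\Psi(x)\rangle$ on $X$. The function $h_p$ is $K^0$-invariant, $h_x=h_p\circ\exp(-H)$, and $\exp(-H)$ preserves $T$. So the gradient of $h_x$ at $p$ lies in $\lieA$ by Lemma \ref{LEM: standard}(ii). Its image under $d\Psi_p$ is the orthogonal projection of $\Psi(x)$ to $d\Psi_p(T_pX)$, which is
$$\tfrac12\big(\Psi(x)-\hat s_p\Psi(x)\big)=\tfrac12\big(\Psi(\Exp H)-\Psi(\Exp(-H))\big)=\sum_{j=1}^q\sin\mu_j(H)\,b_j .$$
The functions $\sin\mu_j$ are linearly independent, so every $b_j$ lies in $d\Psi_p(\lieA)$. Since
$$d\Psi_pH=\sum_{j=1}^q\mu_j(H)\,b_j,$$
the $b_j$ form an orthogonal basis of $d\Psi_p(\lieA)$. As $d\Psi_p$ is isometric, $q=r$ and the forms $\|b_j\|\mu_j$ are an orthonormal basis of $\lieA^*$. As $\Psi$ is injective, \eqref{EQ: torus} shows that $H\in\Gamma$ if and only if all $\mu_j(H)$ lie in $2\pi\Z$. Thus $\mu_1,\dots,\mu_r$ is an orthogonal basis of $\Lambda$. By Lemma \ref{LEM: S} we may assume $\mu_j=\theta_j$. Then $\|a_j\|=\|b_j\|=\rho_j$, and the formula follows from \eqref{EQ: torus}.
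\end{proof}

\begin{proof}[\indent\textsc{Proof of Theorem \ref{THM: main}, uniqueness}]
By \eqref{EQ: pairs} and Proposition \ref{PROP: chords}, applied to both embeddings, $\|\Psi(x)-\Psi(y)\|=\|\Phi(x)-\Phi(y)\|$ for all $x,y\in X$. Take $\Phi(p)$ and $\Psi(p)$ as origins of $E$ and $E'$. Polarization gives $\langle\Psi(x),\Psi(y)\rangle=\langle\Phi(x),\Phi(y)\rangle$. Since both embeddings are full, $\sum a_x\Phi(x)\mapsto\sum a_x\Psi(x)$ is a well defined linear isometry $F$ of $E$ onto $E'$, and $F\circ\Phi=\Psi$.
\end{proof}

\begin{note}\label{NOTE: uniqueness}
Proposition \ref{PROP: chords} is a metric form of \cite[Thm.\ 2.5]{EHQcliff}, according to which the maximal tori of a compact extrinsically symmetric space are Clifford tori. The proof given there also diagonalizes $\lieA$ and uses the polarity of the isotropy action. It then argues with the parallel second fundamental form and iterated third derivatives of geodesics, which we have replaced by the height function. Our argument produces the orthogonal basis $\mu_1,\dots,\mu_r$ of $\Lambda$ without assuming that one exists. So it also gives the known converse of Theorem \ref{THM: main} (see \cite{LoosCubic, EQT, EHQcliff}): every compact connected extrinsically symmetric submanifold has rectangular unit lattice.
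\end{note}

\appendix
\section{The isotropy action along a maximal torus}\label{APP}

Here $X$ is any compact symmetric space. In real terms the root space decomposition \eqref{EQ: roots} reads
$$\lieK=\lieM\oplus\bigoplus_{\alpha\in\Root^+}\lieK_\alpha,\qquad
\lieP=\lieA\oplus\bigoplus_{\alpha\in\Root^+}\lieP_\alpha,$$
where $\lieK_\alpha$ and $\lieP_\alpha$ are the intersections of $\lieG_\alpha+\lieG_{-\alpha}$ with $\lieK$ and $\lieP$. The second sum is orthogonal, $\dim\lieP_\alpha=m_\alpha$, and there is an isomorphism $\lieK_\alpha\to\lieP_\alpha$, $Z\mapsto Z'$, with $[Z,H]=\alpha(H)Z'$ and $[H,Z']=\alpha(H)Z$ for all $H\in\lieA$. Hence $\Ad(\exp(-H))Z=\cos\alpha(H)\,Z+\sin\alpha(H)\,Z'$, and along $T$ the Killing field of $Z\in\lieK_\alpha$ is
\begin{equation}\label{EQ: Killing}
\frac{d}{dt}\Big|_{t=0}\exp(tZ)\Exp H=\sin\alpha(H)\cdot\exp(H)_*Z' .
\end{equation}

\begin{proof}[\indent\textsc{Proof of Lemma \ref{LEM: standard}}]
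(i) We may assume $\alpha\in\Root^+$. Choose $Z\in\lieK_\alpha$ with $\|Z'\|=1$. Its Killing field vanishes at $p$, so \eqref{EQ: Killing} gives $\alpha(\Gamma)\subset\pi\Z$, that is $2\alpha\in\Lambda$. By the Jacobi identity $[Z,Z']\in\lieP$ commutes with $\lieA$, so it lies in $\lieA$. Since $\ad Z$ is skew on $\lieP$, we get $[Z,Z']=-H_\alpha$, where $H_\alpha$ is the vector dual to $\alpha$. Thus $\Ad(\exp tZ)$ fixes $\ker\alpha$ pointwise and rotates the plane spanned by $H_\alpha$ and $Z'$. For a suitable $t$ the element $k=\exp tZ$ therefore induces $s_\alpha$ on $\lieA$. Now choose $H\in\lieA$ with $\alpha(H)=\pi$. By \eqref{EQ: Killing}, $k$ fixes $\Exp H$, so $H-s_\alpha H\in\Gamma$. For $\mu\in\Lambda$ write $\mu-s_\alpha\mu=a\alpha$ with $a\in\R$. Evaluation at $H$ gives $a\pi\in2\pi\Z$.

(ii) By \eqref{EQ: Killing}, the normal space of the orbit $K^0x$ at a point $x\in T'$ is the tangent space of $T$. This proves the claim on $T'$, and by continuity on $T$.

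(iii) The map $\Pi:K/M\times T\to X$, $(kM,x)\mapsto kx$, is onto. By \eqref{EQ: Killing} its absolute Jacobian, taken with a $K$-invariant volume on $K/M$, is a positive constant times $\delta(x)$. So $\Pi$ restricts to a local diffeomorphism of $K/M\times T'$ onto the open set $X'$. The complement of $X'$ consists of critical values and has measure zero. If $k\in K$ maps a point of $T'$ to a point of $T'$, it maps the normal spaces of the orbit at these points to each other. Then $kT=T$, that is $k\in N$. Hence the fibres of the restricted map are the sets $\{(kn^{-1}M,nx):n\in N\}$, each with $|W|$ elements. It follows that $u(kx)=u(x)$ is well defined and continuous on $X'$, and the integral formula is the change of variables formula for $\Pi$.

(iv) Under $\Pi$ the volume of $X'$ corresponds to the product volume times a constant multiple of $\delta$. By (ii) and $K$-invariance, $\grad\phi$ corresponds to the vector field $(0,\grad(\phi|_T))$. Its divergence with respect to this volume is $\delta^{-1}\Div(\delta\grad(\phi|_T))$.
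\end{proof}

\end{document}
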